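\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{construction}{Construction}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Sg}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}}

\title{\bf\Large Erd\H{o}s-Ko-Rado theorems for signed sets and partial permutations over arbitrary families}
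\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $k$-signed set on a finite set $Q$ is obtained by giving each element of $Q$ one of $k$ signs. For a family $\F$, let $\Sg_{\F,k}$ consist of the $k$-signed sets on the members of $\F$, and let $\Sg^*_{\F,k}$ consist of those in which no sign is repeated. Borg (2009) conjectured that, once $k$ is large in terms of $t$ alone, a largest $t$-intersecting subfamily of either family is obtained by fixing $t$ signed elements, whatever $\F$ is. In this paper, we prove both conjectures. For $\Sg_{\F,k}$ we find the exact threshold: the conclusion holds for $k\geq t+1$, and there is no other extremal family for $k\geq t+2$. For $\Sg^*_{\F,k}$ we prove it, together with a stability result, for $k\geq Ct$, which is best possible up to the absolute constant $C$.
\end{abstract}

\section{Introduction}

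All sets and families in this paper are finite, and $n,k,r,t$ are positive integers. Write $[n]=\{1,\ldots,n\}$, and let $2^{[n]}$ and $\binom{[n]}{r}$ be the families of all subsets and of all $r$-subsets of $[n]$. A family $\A$ is \emph{$t$-intersecting} if $|A\cap B|\geq t$ for all $A,B\in\A$, including $A=B$. It is \emph{trivial} if some $t$-set lies in all of its members, and \emph{non-trivial} if not. For a family $\G$ and a set $H$, put
$$\G_H:=\{G\in\G:H\subseteq G\},\qquad \sigma_t(\G):=\max_{|T|=t}|\G_T|.$$
When $|T|=t$ we call $\G_T$ a \emph{$t$-star} of $\G$. The family $\G$ has the \emph{$t$-star property} if no $t$-intersecting subfamily has more than $\sigma_t(\G)$ members. The property is \emph{strict} if only $t$-stars attain this number.

Erd\H{o}s, Ko and Rado \cite{EKR} showed that $\binom{[n]}{r}$ has the $t$-star property for large $n$. The work of Frankl \cite{Frankl} and Wilson \cite{Wilson} located the threshold at $n=(t+1)(r-t+1)$, and Ahlswede and Khachatrian \cite{AK97} found the optimal families below it. These results make heavy use of symmetry. A second line of research asks for the star property in families that have no symmetry at all. Its central problem was Chv\'atal's conjecture that every family closed under taking subsets has the $1$-star property. This was recently proved by Chang, Liu and Liu \cite{CLL}, and a short spectral proof was then given by Ellis, Filmus and Friedgut \cite{EFF}.

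In this paper, we study two problems of the second kind for general $t$. A \emph{$k$-signed set on $Q$} is a set $\{(i,x_i):i\in Q\}$ with all $x_i\in[k]$. For $\F\subseteq2^{[n]}$, let $\Sg_{\F,k}$ be the family of all $k$-signed sets on members of $\F$. Let $\Sg^*_{\F,k}$ be the subfamily in which the signs $x_i$ are pairwise distinct. Its members are called \emph{partial permutations}. Thus $\Sg_{\{[n]\},k}$ is the set of words $[k]^n$, and $\Sg^*_{\{[k]\},k}$ is the symmetric group. Borg \cite{Borg09} proved that both $\Sg_{\F,k}$ and $\Sg^*_{\F,k}$ have the strict $t$-star property when $k$ is large in terms of $t$ and of $r=\max_{Q\in\F}|Q|$. He conjectured that the dependence on $r$ is unnecessary (see \cite{Borg09} and the survey \cite{BorgSurvey}).

\begin{conjecture}[Borg]\label{conj1}
For every $t$ there is $k_0(t)$ such that $\Sg_{\F,k}$ has the $t$-star property for all $k\geq k_0(t)$ and all families $\F$.
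\end{conjecture}

\begin{conjecture}[Borg]\label{conj2}
For every $t$ there is $k_0^*(t)$ such that $\Sg^*_{\F,k}$ has the strict $t$-star property for all $k\geq k^*_0(t)$ and all families $\F$.
\end{conjecture}

The following standard example limits what can be true.

\begin{construction}\label{frankl}
For a family $\G$ and a $(t+2)$-set $Z$, define
$$\A(\G,Z):=\{G\in\G:|G\cap Z|\geq t+1\}.$$
This family is $t$-intersecting. If $\G=\Sg_{\{[t+2]\},k}$ and $Z\in\G$, then
\begin{equation}\label{sharp}
|\A(\G,Z)|-\sigma_t(\G)=(t+2)(k-1)+1-k^2=(k-1)(t+1-k).
\end{equation}
\end{construction}

So the best one can hope for in Conjecture \ref{conj1} is $k\geq t+1$, with strictness for $k\geq t+2$. For $\F=\{[n]\}$, the threshold $t+1$ was established by Frankl and F\"uredi \cite{FF} when $t\geq15$, and by Ahlswede and Khachatrian \cite{AK98} and Frankl and Tokushige \cite{FT} for all $t$; see also Moon \cite{Moon}. The case $\F=\binom{[n]}{r}$ is treated in \cite{BL,Bey,YLW}. For $t=1$ and arbitrary $\F$, Borg \cite{Borg11} reduced the star property to a weighted form of Chv\'atal's conjecture, which now follows from \cite{CLL}. For $t\geq2$ and arbitrary $\F$, the spread approximation method of Kupavskii and Zakharov \cite{KZ} can be applied, but it needs $k$ to grow with $\log r$. As far as we know, Conjecture \ref{conj1} was open for every $t\geq2$. Our first result settles it with the exact threshold.

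\begin{theorem}\label{thm1}
Let $k\geq t+1$ and let $\F$ be any family. If $\A\subseteq\Sg_{\F,k}$ is $t$-intersecting, then
$$|\A|\leq\sigma_t(\Sg_{\F,k})=\max_{|T|=t}\ \sum_{Q\in\F_T}k^{|Q|-t}.$$
If $k\geq t+2$, then equality holds only if $\A$ is a $t$-star.
\end{theorem}

A related approach is the method of $t$-covers, as used by Wen and Lv \cite{WL} for set partitions. A \emph{$t$-cover} of $\A$ is a set that meets every member of $\A$ in at least $t$ elements. The stars of the $t$-subsets of a $t$-cover contain $\A$, and a branching argument \cite[Lemmas 2.2 and 2.3]{WL} shows that $\A$ fills only a small share of each of them, unless it is trivial. If the shares add up to at most one, then $\A$ is bounded by an average of $t$-stars, and no symmetry is needed. However, each branching step costs a factor comparable with the size of the sets, and this is the dependence that has to be removed. Our second result shows that a suitable average of $t$-stars exists however large the sets are. It may be regarded as a fractional $t$-cover. For $\mathbf p\in[0,1]^n$, let $\mu_{\mathbf p}$ be the law of the random subset of $[n]$ that contains each $i$ independently with probability $p_i$.

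\begin{theorem}\label{thm2}
Let $n\geq t$ and let $\I\subseteq2^{[n]}$ be $t$-intersecting. There is a probability distribution $\lambda$ on $\binom{[n]}{t}$ such that
$$\mu_{\mathbf p}(\I)\leq\sum_{T\in\binom{[n]}{t}}\lambda_T\prod_{i\in T}p_i\qquad\text{for all }\ \mathbf p\in\Big[0,\frac1{t+1}\Big]^n.$$
Consequently, under any mixture of these measures $\mu_{\mathbf p}$, some $t$-star has maximum measure among the $t$-intersecting families.
\end{theorem}

The point is that $\lambda$ does not depend on $\mathbf p$. Theorems \ref{thm1} and \ref{thm2} come from one inequality, whose proof uses an orthogonal decomposition. The linear relations we use are those behind the eigenvalue proofs of Wilson \cite{Wilson} and Friedgut \cite{Friedgut}, and the idea of bounding a Fourier term by the size of a star appears for $t=1$ in \cite{CLL,EFF}. The new step is to split the eigenvalue bound into two inequalities, joined by a quadratic form that involves only sets of at least $t$ coordinates.

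For partial permutations, the case $\F=\{[k]\}$ of Conjecture \ref{conj2} contains the Deza-Frankl conjecture \cite{DF}, proved by Ellis, Friedgut and Pilpel \cite{EFP}. In that case the threshold was lowered to a nearly linear function of $t$ in \cite{KZ}, to a linear one by Keller, Lifshitz, Minzer and Sheinfeld \cite{KLMS}, and to $(2+o(1))t$ by Kupavskii \cite{Kup}. Our third result gives a linear threshold for every $\F$. Here we use the branching argument for $t$-covers directly, in combination with the spread approximation and peeling procedures of \cite{KZ}.

\begin{theorem}\label{thm3}
There is an absolute constant $C$ with the following property. Let $k\geq Ct$ and let $\F$ be any family. If $\A\subseteq\Sg^*_{\F,k}$ is a non-trivial $t$-intersecting family, then
$$|\A|\leq\frac56\,\sigma_t(\Sg^*_{\F,k}).$$
In particular, $\Sg^*_{\F,k}$ has the strict $t$-star property.
\end{theorem}

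Remark \ref{rmk} shows that the linear order is necessary. We do not determine the best constant.

Section \ref{sec2} contains the proofs of Theorems \ref{thm1} and \ref{thm2}, and Section \ref{sec3} that of Theorem \ref{thm3}. The numerical facts needed along the way are collected in Section \ref{sec4}.

\section{Erd\H{o}s-Ko-Rado theorem for signed sets}\label{sec2}

In this section, we first prove two lemmas on functions whose support is $t$-intersecting. We then average over the domains $Q$ to obtain Proposition \ref{main}, from which Theorems \ref{thm1} and \ref{thm2} follow.

Fix a real number $p$ with $0<p\leq\frac1{t+1}$, and set
\begin{equation}\label{defb}
\rho:=\frac{p}{1-p}\leq\frac1t,\qquad b_s:=\binom{s-1}{t-1}\rho^s\quad(s\geq t).
\end{equation}
Let $\Omega$ be a finite alphabet with a probability distribution $\pi$ of full support. Some letters are \emph{marked}, and every marked letter has probability exactly $p$. A set $X\subseteq\Omega^n$ is \emph{$t$-agreeing} if, for all $x,y\in X$, there are at least $t$ coordinates $i$ such that $x_i=y_i$ and this letter is marked. We need two instances: $\Omega=[k]$ with $p=1/k$ and all letters marked, and $\Omega=\{0,1\}$ with only $1$ marked.

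Expectations and norms of functions $f:\Omega^n\to\mathbb R$ refer to $\pi^n$, so that $\|f\|^2=\E f^2$. Let $E_i$ be the operator that averages over the $i$th coordinate. For $S\subseteq[n]$ and $s\geq0$, put
$$f^S:=\prod_{i\in S}(I-E_i)\prod_{i\notin S}E_i\,f,\qquad W_s(f):=\sum_{|S|=s}\|f^S\|^2.$$
The $E_i$ are commuting orthogonal projections. Hence $f=\sum_Sf^S$ is an orthogonal decomposition, $W_0(f)=(\E f)^2$, and $\sum_sW_s(f)=\|f\|^2$. If $f$ depends only on the coordinates in $Q$, then $f^S=0$ unless $S\subseteq Q$.

\begin{lemma}\label{relations}
Suppose that the support of $f:\Omega^n\to\mathbb R$ is $t$-agreeing. Then every polynomial $P$ of degree less than $t$ satisfies
$$\sum_{s\geq0}P(s)(-\rho)^sW_s(f)=0.$$
\end{lemma}

\begin{proof}
For $a,b\in\Omega$, let $\kappa(a,b)=\mathbf 1[a=b]/\pi(a)-1$. With respect to $\pi$, the operators $E_i$ and $I-E_i$ have kernels $1$ and $\kappa$ in the $i$th coordinate. So, for independent $x,y$ with law $\pi^n$,
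$$\|f^S\|^2=\langle f,f^S\rangle=\E\Big[f(x)f(y)\prod_{i\in S}\kappa(x_i,y_i)\Big].$$
Multiplying by $(-\rho z)^{|S|}$ and summing over $S$ gives
$$\sum_{s\geq0}(-\rho z)^sW_s(f)=\E\Big[f(x)f(y)\prod_{i=1}^n\big(1-\rho z\,\kappa(x_i,y_i)\big)\Big].$$
If $a$ is marked, then $\kappa(a,a)=1/p-1=1/\rho$. Thus, whenever $f(x)f(y)\neq0$, at least $t$ factors of the product equal $1-z$. The polynomial on the left is therefore divisible by $(1-z)^t$. Its $j$th derivative vanishes at $z=1$ for $0\leq j<t$, which is the assertion for $P(s)=s(s-1)\cdots(s-j+1)$. These $t$ polynomials span all polynomials of degree less than $t$.
\end{proof}

The quadratic form mentioned in the introduction is
\begin{equation}\label{defN}
N(f):=b_tW_t(f)+b_{t+2}W_{t+2}(f)+b_{t+4}W_{t+4}(f)+\cdots.
\end{equation}

\begin{lemma}\label{two}
Suppose that the support of $f:\Omega^n\to\mathbb R$ is $t$-agreeing. The following hold.
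\begin{itemize}
\item[\rm(i)] $(\E f)^2\leq N(f)$.
\item[\rm(ii)] $N(f)+(1-t\rho)\rho^t\sum_{s>t}W_s(f)\leq p^t\|f\|^2$.
\item[\rm(iii)] If $W_s(f)=0$ for all $s>t$, then $(\E f)^2=\rho^tW_t(f)=p^t\|f\|^2$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Take $P(s)=\prod_{j=1}^{t-1}(1-s/j)$ in Lemma \ref{relations}. We have $P(0)=1$, $P(s)=0$ for $1\leq s<t$, and $P(s)=(-1)^{t-1}\binom{s-1}{t-1}$ for $s\geq t$. Hence
\begin{equation}\label{id1}
(\E f)^2=\sum_{s\geq t}(-1)^{s-t}b_sW_s(f),
\end{equation}
and (i) follows by discarding the terms with $s-t$ odd.

(ii) Now take $P(s)=\sum_{j=0}^{t-1}\binom sj(-1/p)^j$, and set $d_s:=p^t\big(1-(-\rho)^sP(s)\big)$. Lemma \ref{relations} and $\sum_sW_s(f)=\|f\|^2$ give
\begin{equation}\label{id2}
p^t\|f\|^2=\sum_{s\geq0}d_sW_s(f).
\end{equation}
By Lemma \ref{coeff}, we have $d_s=0$ for $s<t$ and $d_t=b_t$. By the same lemma, for $s>t$ the number $d_s$ exceeds the coefficient of $W_s(f)$ in (\ref{defN}) by at least $(1-t\rho)\rho^t$. This proves (ii).

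(iii) Under this assumption, the right-hand sides of (\ref{id1}) and (\ref{id2}) both equal $\rho^tW_t(f)$.
\end{proof}

We apply part (i) to a weighted sum of functions, and part (ii) to each summand.

\begin{proposition}\label{main}
Let $n\geq t$ and $\F\subseteq2^{[n]}$. For each $Q\in\F$, let $w_Q>0$, and let $f_Q:\Omega^n\to\{0,1\}$ depend only on the coordinates in $Q$. Suppose that the union of the supports of the $f_Q$ is $t$-agreeing. Then
$$\sum_{Q\in\F}w_Q\,\E f_Q\leq p^t\theta,\qquad\text{where}\quad\theta:=\max_{T\in\binom{[n]}{t}}\sum_{Q\in\F_T}w_Q.$$
If $p<\frac1{t+1}$ and equality holds, then $W_s(f_Q)=0$ for all $Q\in\F$ and $s>t$.
\end{proposition}

\begin{proof}
Put $g=\sum_Qw_Qf_Q$ and $\alpha=\E g$. If $\alpha=0$, then every $f_Q$ is zero and there is nothing to prove. Suppose $\alpha>0$.

Let $S\subseteq[n]$ with $|S|\geq t$. Since $S$ contains a $t$-set, $\sum_{Q\in\F_S}w_Q\leq\theta$. Also $g^S=\sum_{Q\in\F_S}w_Qf_Q^S$, because $f_Q^S=0$ when $S\nsubseteq Q$. By the Cauchy-Schwarz inequality,
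$$\|g^S\|^2\leq\Big(\sum_{Q\in\F_S}w_Q\Big)\sum_{Q\in\F_S}w_Q\|f_Q^S\|^2\leq\theta\sum_{Q\in\F}w_Q\|f_Q^S\|^2.$$
Only sets $S$ with $|S|\geq t$ occur in (\ref{defN}), and their coefficients are non-negative. So $N(g)\leq\theta\sum_Qw_QN(f_Q)$. The supports of $g$ and of all the $f_Q$ are $t$-agreeing, and $\|f_Q\|^2=\E f_Q$. Parts (i) and (ii) of Lemma \ref{two} now give
$$\alpha^2\leq N(g)\leq\theta\sum_{Q\in\F}w_QN(f_Q)\leq\theta p^t\alpha-\theta(1-t\rho)\rho^t\sum_{Q\in\F}w_Q\sum_{s>t}W_s(f_Q).$$
As $t\rho\leq1$, we get $\alpha\leq p^t\theta$. If $p<\frac1{t+1}$ and $\alpha=p^t\theta$, then $\theta(1-t\rho)>0$, and so the last double sum is zero.
\end{proof}

The next lemma handles the case of equality.

\begin{lemma}\label{equality}
Let $\Omega=[k]$ with $k\geq t+2$, $p=1/k$ and all letters marked. Suppose that $f:\Omega^n\to\{0,1\}$ has non-empty $t$-agreeing support, and that $W_s(f)=0$ for all $s>t$. Then there are $S\in\binom{[n]}t$ and $a\in[k]^S$ such that $f(x)=1$ if and only if $x_i=a_i$ for all $i\in S$.
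\end{lemma}

\begin{proof}
Since $\|f\|^2=\E f>0$, Lemma \ref{two} (iii) shows that $\E f=k^{-t}$ and $W_t(f)>0$. Choose a $t$-set $S$ with $f^S\neq0$. Then
\begin{equation}\label{top}
\prod_{i\in S}(I-E_i)f=\sum_{S'\supseteq S}f^{S'}=f^S,
\end{equation}
and this function depends only on the coordinates in $S$. Fix $y\in[k]^{[n]\setminus S}$. By (\ref{top}), the function $f(\cdot,y)$ on $[k]^S$ is not zero, so it equals $1$ at one or more of the $k^t$ points. This holds for every $y$, and $\E f=k^{-t}$. Hence there is exactly one such point, say $a(y)$. Now (\ref{top}) reads
$$f^S(x)=\prod_{i\in S}\Big(\mathbf 1[x_i=a(y)_i]-\frac1k\Big).$$
Since $k\geq3$, the point $a(y)$ is the unique maximizer of $|f^S|$ on $[k]^S$. It therefore does not depend on $y$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm1}.}\;We may assume that $\F\subseteq2^{[n]}$ with $n\geq t$, and that $\A\neq\emptyset$. Let $\Omega=[k]$, with $p=1/k$ and all letters marked. For $Q\in\F$, put $w_Q=k^{|Q|}$, and let $f_Q(x)=1$ if $\{(i,x_i):i\in Q\}\in\A$ and $f_Q(x)=0$ otherwise. The union of the supports is $t$-agreeing because $\A$ is $t$-intersecting. Moreover,
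$$\sum_{Q\in\F}w_Q\,\E f_Q=|\A|\qquad\text{and}\qquad p^t\theta=\max_{|T|=t}\sum_{Q\in\F_T}k^{|Q|-t}=\sigma_t(\Sg_{\F,k}).$$
So the bound follows from Proposition \ref{main}.

Suppose that $k\geq t+2$ and equality holds. By Proposition \ref{main} and Lemma \ref{equality}, for each $Q$ with $f_Q\neq0$ there is a signed $t$-set $T_Q$ such that the support of $f_Q$ consists of all words extending $T_Q$. Given two such sets $T_Q$ and $T_{Q'}$, we can extend them to words $x$ and $y$ that agree only in the coordinates of $T_Q\cap T_{Q'}$. Since $x$ and $y$ agree in at least $t$ coordinates, $T_Q=T_{Q'}$. Thus all members of $\A$ contain the same signed $t$-set. As $|\A|=\sigma_t(\Sg_{\F,k})$, the family $\A$ is the whole star of this set.\hfill$\square$\vspace{1em}

\noindent{\bf Proof of Theorem \ref{thm2}.}\;Let $\Omega=\{0,1\}$, where $1$ is marked and has probability $p=\frac1{t+1}$. For $Q\subseteq[n]$, let $f_Q$ be the indicator of the event $\{i\in Q:x_i=1\}\in\I$. The union of the supports is $t$-agreeing. Consider the matrix
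$$M(T,Q):=p^t\,\mathbf 1[T\subseteq Q]-\E f_Q\qquad\Big(T\in\binom{[n]}t,\ Q\subseteq[n]\Big).$$
By Proposition \ref{main}, for each probability distribution $w$ on $2^{[n]}$ there is a $T$ with $\sum_Qw_QM(T,Q)\geq0$. The minimax theorem gives a probability distribution $\lambda$ with $\sum_T\lambda_TM(T,Q)\geq0$ for every $Q$. This is the required inequality for the vector $\mathbf p$ that equals $p$ on $Q$ and $0$ elsewhere. So the inequality holds at every vertex of the box $[0,p]^n$. Both sides are affine in each $p_i$, and hence it holds on the whole box.

Finally, $\prod_{i\in T}p_i$ is the $\mu_{\mathbf p}$-measure of the star of $T$. Integrating over $\mathbf p$ bounds the measure of $\I$ under a mixture by an average of measures of $t$-stars.\hfill$\square$

\section{Non-trivial $t$-intersecting families of partial permutations}\label{sec3}

In this section, we first replace most of $\A$ by a $t$-intersecting family of smaller sets, and then analyse that family through its $t$-covers. A non-empty family $\HH$ is \emph{$R$-spread} if $|\HH_X|\leq R^{-|X|}|\HH|$ for every set $X$. We need the following special case of the spread lemma.

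\begin{lemma}[\cite{ALWZ,FKNP}; see also \cite{KZ}]\label{spread}
There is an absolute constant $K$ with the following property. Let $k\geq2$ and $R\geq K\log k$, and let $\HH$ be an $R$-spread family of sets of size at most $k$. Then a uniformly random subset of the ground set contains a member of $\HH$ with probability greater than $1/2$.
\end{lemma}

The next lemma applies the branching argument of \cite[Lemmas 2.2 and 2.3]{WL} to one size of sets at a time, following the peeling procedure of \cite{KZ}.

\begin{lemma}\label{covers}
Let $q\geq0$, and let $\T$ be a $t$-intersecting family of sets of size at most $t+q$. There are families $\M_0,\ldots,\M_q$ such that every member of $\T$ contains a member of some $\M_j$, each $\M_j$ consists of $(t+j)$-sets, and
$$|\M_j|\leq\binom{t+j}{t}(j+1)^j.$$
\end{lemma}

\begin{proof}
We use induction on $q$. If $q=0$, then $|\T|\leq1$, and we take $\M_0=\T$. Let $q\geq1$ and $\T\neq\emptyset$. If a proper subset of some member is a $t$-cover of $\T$, replace the member by this subset. The family remains $t$-intersecting, and it suffices to prove the lemma for the new family. So we may assume that no proper subset of a member is a $t$-cover.

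Let $\M$ consist of the members of size $t+q$. We claim that
\begin{equation}\label{branch}
|\M_H|\leq(q+1)^{t+q-|H|}\qquad\text{whenever }t\leq|H|\leq t+q.
\end{equation}
This is clear for $|H|=t+q$. Suppose that $|H|<t+q$ and $\M_H\neq\emptyset$. Then $H$ is not a $t$-cover, so $|G\cap H|<t$ for some $G\in\T$. Choose $Y$ with $G\cap H\subseteq Y\subseteq G$ and $|Y|=t-1$. Every member of $\M$ meets $G\setminus Y$, which is disjoint from $H$ and has at most $q+1$ elements. Thus $|\M_H|\leq\sum_{v\in G\setminus Y}|\M_{H\cup\{v\}}|$, and (\ref{branch}) follows by downward induction on $|H|$.

Fix $G_0\in\T$. Every member of $\M$ contains a $t$-subset of $G_0$, so (\ref{branch}) gives $|\M|\leq\binom{t+q}t(q+1)^q$. Put $\M_q=\M$ and apply the induction hypothesis to $\T\setminus\M$.
\end{proof}

For the rest of this section, let $k\geq Ct$, where $C$ is large enough that Lemma \ref{numbers} applies and that $k/12\geq K\log k$ for all $k\geq C$. Write
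$$\G:=\Sg^*_{\F,k},\qquad\sigma:=\sigma_t(\G),\qquad q:=\lfloor k/200\rfloor.$$
Then $t+q\leq k/100$. Note that every member of $\G$ has at most $k$ elements.

\begin{lemma}\label{stars}
If $|S|=t+j$ with $j\geq0$, then $|\G_S|\leq(3/k)^j\sigma$.
\end{lemma}

\begin{proof}
We may assume $\G_S\neq\emptyset$, so that $j\leq k-t$. Let $T$ be a $t$-subset of $S$, and let $Q\in\F$. Among the partial permutations on $Q$ that contain $T$, either none contains $S$, or exactly one in every $(k-t)(k-t-1)\cdots(k-t-j+1)$ does. Sum over $Q$ and use Lemma \ref{numbers} (i).
\end{proof}

\begin{lemma}\label{approx}
Let $\A\subseteq\G$ be $t$-intersecting. There is a $t$-intersecting family $\T$ of sets of size at most $t+q$ such that all but at most $\sigma/20$ members of $\A$ contain a member of $\T$.
\end{lemma}

\begin{proof}
Put $R=k/6$. Start with $\B=\A$ and $\T=\emptyset$, and repeat the following step while $|\B|>\sigma/20$.

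Any member of $\B$ is a $t$-cover of $\B$ with at most $k$ elements. So there is a $t$-set $T$ with $|\B_T|\geq|\B|/\binom kt$. Choose an inclusion-maximal set $S\supseteq T$ with $|\B_S|\geq R^{-(|S|-t)}|\B_T|$. By maximality,
$$\HH(S):=\{B\setminus S:B\in\B_S\}$$
is $R$-spread. If $|S|=t+j$, then Lemma \ref{stars} gives
$$\frac{\sigma}{20}<|\B|\leq\binom ktR^j|\G_S|\leq\binom kt2^{-j}\sigma,$$
and hence $j\leq q$ by Lemma \ref{numbers} (ii). Add $S$ to $\T$ and delete $\B_S$ from $\B$.

Each step deletes at least one set, so the process stops. It remains to show that $|S\cap S'|\geq t$ for distinct $S,S'\in\T$. Let $\HH$ consist of the members of $\HH(S)$ disjoint from $S'$, and let $\HH'$ consist of the members of $\HH(S')$ disjoint from $S$. We have $|\HH|\geq(1-|S'|/R)|\HH(S)|\geq|\HH(S)|/2$, so $\HH$ is $(R/2)$-spread. The same holds for $\HH'$. Apply Lemma \ref{spread} to $\HH$ and a uniformly random set, and to $\HH'$ and the complement of that set. With positive probability both succeed, so there are disjoint $H\in\HH$ and $H'\in\HH'$. The sets $S\cup H$ and $S'\cup H'$ belong to $\A$, and their intersection is $S\cap S'$. Thus $|S\cap S'|\geq t$.
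\end{proof}

\begin{lemma}\label{derange}
If $\A\subseteq\G$ is a non-trivial $t$-intersecting family, then $|\A_T|\leq\frac23|\G_T|$ for every $t$-set $T$.
\end{lemma}

\begin{proof}
Choose $B\in\A$ with $T\nsubseteq B$. Let $Q\in\F$ be such that some partial permutation on $Q$ contains $T$. Such partial permutations correspond to injections from the $|Q|-t$ elements of $Q$ not used by $T$ to the $m=k-t$ signs not used by $T$. Add dummy elements so that the domain has size $m$. A uniformly random injection is then the restriction of a uniformly random bijection.

The pairs of $B$ that lie between this domain and these $m$ signs form a matching. Extend it to a perfect matching. A random bijection avoids the perfect matching with probability $\sum_{i=0}^m(-1)^i/i!\geq1/3$, since $m\geq2$. Summing over $Q$, we see that at least a third of the members $G$ of $\G_T$ satisfy $G\cap B=T\cap B$. As $|T\cap B|<t$, none of these belongs to $\A$.
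\end{proof}

\noindent{\bf Proof of Theorem \ref{thm3}.}\;Take $\T$ from Lemma \ref{approx}, and then $\M_0,\ldots,\M_q$ from Lemma \ref{covers}. All but at most $\sigma/20$ members of $\A$ contain a member of some $\M_j$. Since $|\M_0|\leq1$, Lemma \ref{derange} shows that at most $2\sigma/3$ members of $\A$ contain a member of $\M_0$. By Lemmas \ref{stars} and \ref{numbers} (iii),
$$|\A|\leq\frac{\sigma}{20}+\frac{2\sigma}3+\sum_{j=1}^q\binom{t+j}t(j+1)^j\Big(\frac3k\Big)^j\sigma\leq\Big(\frac1{20}+\frac23+\frac1{10}\Big)\sigma\leq\frac56\,\sigma.$$
So a $t$-intersecting subfamily with at least $\sigma$ members is trivial, and hence is a $t$-star of size $\sigma$.\hfill$\square$

\begin{remark}\label{rmk}
By (\ref{sharp}), the bound in Theorem \ref{thm1} can fail for every $k$ with $2\leq k\leq t$, and uniqueness can fail for $k=t+1$. For Theorem \ref{thm3}, let $k=2t$ and $\G=\Sg^*_{\{[k]\},k}$, and let $Z=\{(i,i):i\in[t+2]\}$. For $t\geq4$,
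$$|\A(\G,Z)|-\sigma_t(\G)=(t+2)(t-1)!-(t+1)(t-2)!-t!=(t-3)(t-2)!>0.$$
Therefore the least admissible value of $k_0^*(t)$ in Conjecture \ref{conj2} is $\Theta(t)$.
\end{remark}

\section{Some inequalities}\label{sec4}

Here we prove the two numerical lemmas used above. Recall that $\rho$ and $b_s$ are defined in (\ref{defb}).

\begin{lemma}\label{coeff}
Let $0<p\leq\frac1{t+1}$, and for $s\geq0$ let
$$d_s=p^t\Big(1-(-\rho)^s\sum_{j=0}^{t-1}\binom sj\Big(-\frac1p\Big)^j\Big).$$
The following hold.
\begin{itemize}
\item[\rm(i)] $d_s=0$ for $s<t$, and $d_s=\sum_{u=t}^s(-1)^{u-t}b_u$ for $s\geq t$.
\item[\rm(ii)] If $s>t$ and $s-t$ is odd, then $d_s\geq(1-t\rho)\rho^t$.
\item[\rm(iii)] If $s>t$ and $s-t$ is even, then $d_s\geq b_s+(1-t\rho)\rho^t$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We work with formal power series in $z$. Put $y=\frac{\rho z}{p(1+\rho z)}$. Since $\rho/p=1+\rho$, we have $1-y=\frac{1-z}{1+\rho z}$. From $\sum_s\binom sjx^s=x^j/(1-x)^{j+1}$ we get
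$$\sum_{s\geq0}(-\rho z)^s\sum_{j=0}^{t-1}\binom sj\Big(-\frac1p\Big)^j=\frac1{1+\rho z}\sum_{j=0}^{t-1}y^j=\frac{1-y^t}{1-z}.$$
Hence
$$\sum_{s\geq0}d_sz^s=\frac{p^ty^t}{1-z}=\frac1{1-z}\Big(\frac{\rho z}{1+\rho z}\Big)^t=\frac1{1-z}\sum_{u\geq t}(-1)^{u-t}b_uz^u,$$
and (i) follows by comparing coefficients.

(ii) For $u\geq t$, we have $b_{u+1}/b_u=\rho u/(u-t+1)\leq t\rho\leq1$. So
$$d_s=(b_t-b_{t+1})+\cdots+(b_{s-1}-b_s)\geq b_t-b_{t+1}=(1-t\rho)\rho^t.$$

(iii) In this case $d_s=d_{s-1}+b_s$, and (ii) applies to $d_{s-1}$.
\end{proof}

\begin{lemma}\label{numbers}
There is an absolute constant $C_0\geq200$ such that the following hold whenever $k\geq C_0t$.
\begin{itemize}
\item[\rm(i)] $(k-t)(k-t-1)\cdots(k-t-j+1)\geq(k/3)^j$ for $0\leq j\leq k-t$.
\item[\rm(ii)] $\binom kt2^{-k/200}\leq\frac1{20}$.
\item[\rm(iii)] $\sum_{1\leq j\leq k/200}\binom{t+j}t(j+1)^j(3/k)^j\leq\frac1{10}$.
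\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $m=k-t$ and $j\geq1$. The geometric mean of the $j$ largest elements of $[m]$ is at least $(m!)^{1/m}\geq m/e$. Since $t\leq k/200$, we have $m/e\geq k/3$.

(ii) The function $\ln(ex)/x$ decreases for $x\geq1$. Hence $\binom kt\leq(ek/t)^t\leq\exp\big(k\ln(eC_0)/C_0\big)$, which is at most $2^{k/400}$ if $C_0$ is large. Also $2^{-k/400}\leq1/20$ once $k\geq C_0\geq2000$.

(iii) We have $\binom{t+j}t\leq(t+j)^j/j!$ and $(j+1)^j/j!=\prod_{i=1}^j(1+1/i)^i\leq e^j$. Since $t+j\leq k/100$, the sum is at most $\sum_{j\geq1}(3e/100)^j<1/10$.
\end{proof}

\end{document}
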